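# Joint distribution of the scattering matrix of a chaotic cavity at several energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chaotic cavity attached to $N$ channels through contacts of arbitrary transparency. The distribution of its scattering matrix and of its Wigner–Smith time-delay matrix is known at one energy, while at distinct energies only certain correlation functions have been computed. We obtain the joint probability density of both matrices at any number $m$ of energies, for the Dyson indices $\beta=1,2,4$. It is the product of an explicit weight, built on an $mN\times mN$ time-delay matrix, and an integral over a compact Grassmannian. (For $\beta=1$ and odd $N$, the law at real energies is a marginal of the law for $N+1$ channels.) The result is proved for the Hamiltonian model, with convergence in total variation, and extends to complex and to coinciding energies. We work out three cases. (i) For two energies, the Grassmannian integral reduces to a $\beta N$-fold integral of Jacobi type. (ii) For an absorbing one-channel cavity, we find the joint law of the reflection coefficient and the complex time delay. (iii) The energy derivatives of the reaction matrix, up to any order, have an elementary joint density.

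**Keywords:** random matrix theory, chaotic scattering, energy correlations, delay times

## 1. Introduction

The response of a compound nucleus, a quantum dot or a microwave resonator is recorded as a function of the energy $\varepsilon$. The record is the $N\times N$ scattering matrix $\mathcal S(\varepsilon)$. When the internal dynamics is chaotic, random matrix theory describes $\mathcal S(\varepsilon)$ as a stationary random process, whose law depends only on the Dyson index $\beta$ and on the transmission coefficients of the contacts [1–3]. To know this process is to know the joint distribution of $\mathcal S(\varepsilon_1),\dots,\mathcal S(\varepsilon_m)$ for every $m$.

The case $m=1$ is well understood. The matrix $\mathcal S$ is distributed according to the Poisson kernel [4,5]. Its first derivative is encoded in the symmetrised Wigner–Smith matrix
$$
\mathcal Q=-i\,\mathcal S^{-1/2}(\partial_\varepsilon\mathcal S)\,\mathcal S^{-1/2}. \tag{1}
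$$
Brouwer, Frahm and Beenakker found the joint law of $\mathcal S$ and $\mathcal Q$ for ideal contacts [6]. It was extended to non-ideal contacts by Marciani, Schomerus and Beenakker [7] and by Grabsch, Savin and Texier [8].

Much less is known for $m\ge2$. The maximum entropy argument behind the Poisson kernel works at a fixed energy, a limitation stressed in [8]. The Hamiltonian approach does contain the energy dependence, and supersymmetry extracts two-point functions from it [1,9,10]. However, the correlation of two cross sections is already a four-point function. In the presence of time-reversal symmetry it has been treated by approximations [11]. To our knowledge, the joint distribution has not been obtained even at two energies.

In this paper we find it for all $m$. The main idea is to take the scattering states at the $m$ energies as integration variables. They span a subspace of dimension $mN$, which communicates with the rest of the cavity through only $N$ vectors. The rest can then be integrated out exactly.

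Section 2 states the results and Section 3 relates them to earlier work. Section 4 derives an exact formula for a cavity of finite size, and Section 5 takes its universal limit. Section 6 translates the outcome into the variables $\mathcal S$ and $\mathcal Q$ for arbitrary contacts. Section 7 treats the three special cases. Two matrix integrals are evaluated in the appendices.

## 2. Statement of the main results

### 2.1 Model and conventions

Matrices have real, complex or quaternion entries for $\beta=1,2,4$. Traces and determinants of quaternion matrices count each Kramers pair once. The determinant of a Hermitian quaternion matrix is then a polynomial in its entries (a Pfaffian), which we extend to complex linear combinations of Hermitian matrices. For any square matrix we put $|\det A|=\det(A^\dagger A)^{1/2}$.

We write $\mathrm DA$ for Lebesgue measure and $\mathrm D\mathcal S$ for the invariant measure of the circular ensemble. The symbol $\Theta(A)$ is the indicator of $A>0$, and $\Delta$ is the Vandermonde determinant. We set
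$$\nu=1+\beta(N-1)/2 .$$

The $M\times M$ Hamiltonian $H$ and the $M\times N$ coupling matrix $W$ have the density
$$
P(H,W)\propto\exp\Big(-\frac{\beta}{4M}\operatorname{tr}H^2-\frac\beta2\operatorname{tr}W^\dagger W\Big). \tag{2}
$$
With $z=\varepsilon/2$ and $\kappa=\operatorname{diag}(\kappa_1,\dots,\kappa_N)>0$, the reaction and scattering matrices are
$$
K(z)=W^\dagger(z-H)^{-1}W,\qquad \mathcal K=\kappa^{1/2}K\kappa^{1/2},\qquad \mathcal S=\frac{1-i\mathcal K}{1+i\mathcal K}. \tag{3}
$$
The transmission coefficient of channel $a$ is $4\kappa_a/(1+\kappa_a)^2$. The mean level spacing of $H$ near the origin is $\pi$, so times are measured in units of the Heisenberg time. We let $M\to\infty$ with everything else fixed. Fixed amplitudes with $W^\dagger W=M$ give the same limit in distribution, because $H$ is rotation invariant and $W^\dagger W/M\to1$ in (2).

Given $m$ energies, put $r=\beta Nm$, which will always be even. Let $\mathcal M$ be the Grassmannian of $r\times r$ Hermitian matrices $\sigma$ of the *dual* class $4/\beta$ with
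$$\sigma^2=1,\qquad \operatorname{tr}\sigma=0,$$
and let $d\sigma$ be its invariant probability measure. For numbers or matrices $Z_1,\dots,Z_m$, the symbol $\hat Z$ denotes the block diagonal matrix in which each $Z_j$ is repeated $\beta N$ times. Tensor products of matrices of dual classes are complex matrices for $\beta=2$ and quaternion matrices for $\beta=1,4$, and their determinants are understood accordingly.

### 2.2 Real energies

Let $\mathcal S_j,\mathcal Q_j,\mathcal K_j$ be the values at distinct real points $z_j=\varepsilon_j/2$. Write
$$\mathcal S_j^{1/2}=c_j-is_j,\qquad c_j=(1+\mathcal K_j^2)^{-1/2},\qquad s_j=\mathcal K_jc_j .$$
Then $\mathcal Q_j=-c_j\mathcal K'(z_j)c_j$. Define the $mN\times mN$ *multi-energy time-delay matrix* by its blocks
$$
\mathbb Q_{jj}=\mathcal Q_j,\qquad \mathbb Q_{jl}=\frac{c_js_l-s_jc_l}{z_j-z_l}\quad(j\ne l). \tag{4}
$$
Let $\mathcal U$ be the $mN\times2N$ matrix with block rows $(c_j\kappa^{1/2},\,s_j\kappa^{-1/2})$. Let $(X_j,Y_j)$ be the block rows of $\mathbb Q^{-1}\mathcal U$. We shall see that $\Xi_j=X_j^{-1}Y_j$ exists almost everywhere and is Hermitian.

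**Theorem 1.** *Let $\beta N$ be even. As $M\to\infty$, the law of $(\mathcal S_j,\mathcal Q_j)_{j\le m}$ converges in total variation. The limit has the following density with respect to $\prod_j\mathrm D\mathcal S_j\,\mathrm D\mathcal Q_j$:*
$$
\begin{aligned}
P={}&C\,|\Delta(z)|^{\beta N^2}\,\Theta(\mathbb Q)\,(\det\mathbb Q)^{\beta N/2-2\nu}\,
\exp\Big(-\frac\beta2\operatorname{tr}\,\mathcal U^\dagger\mathbb Q^{-1}\mathcal U\Big)\\
&\times\prod_{j=1}^m|\det X_j|^{\beta N}\int_{\mathcal M}d\sigma\;e^{i\operatorname{tr}\hat z\sigma}\,
\det\big(\hat\Xi-i\,\sigma\otimes1_N\big).
\end{aligned}\tag{5}
$$
*The normalisation constant $C$ depends only on $\beta,N,m$, and not on the energies or the couplings.*

The parity condition excludes only $\beta=1$ with $N$ odd. In that case $K$ is the upper left corner of the reaction matrix for $N+1$ channels, so the limit law is a marginal of (5) for $N+1$ channels. In all cases, therefore, every correlation function of the entries of $\mathcal S$ is an explicit finite-dimensional integral. This includes the cross-section autocorrelation for $\beta=1$.

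### 2.3 Complex and coinciding energies

Theorem 1 follows from a more general statement. Let
$$p(x)=\prod_{j=1}^m(x-z_j)=\sum_{l=0}^m p_lx^l$$
have real coefficients. The nodes $z_j$ may now be repeated, and may come in complex conjugate pairs; an imaginary part describes uniform absorption. Define the Hermitian matrices
$$
\mu_l=W^\dagger H^lp(H)^{-2}W=-\frac1{2\pi i}\oint\frac{z^lK(z)}{p(z)^2}\,dz,\qquad 0\le l\le2m-1, \tag{6}
$$
where the contour surrounds the nodes and no eigenvalue of $H$. These matrices are linear coordinates for the values of $K,K',\dots,K^{(2n-1)}$ at each node of multiplicity $n$ (see Section 4).

For $0\le j,l\le m-1$, form the block matrices $\mathbb G=[\mu_{j+l}]$ and $\mathbb G_1=[\mu_{j+l+1}]$. Let $\mathbf e=(0,\dots,0,1_N)^T$, and let $\mathbf k$ be the block column with entries $\sum_{l=0}^mp_l\mu_{j+l}$. When $\mathbb G>0$, put
$$
J=\mathbb G^{-1/2}\mathbb G_1\mathbb G^{-1/2},\qquad u=\mathbb G^{-1/2}\mathbf e,\qquad w=\mathbb G^{-1/2}\mathbf k. \tag{7}
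$$

**Theorem 2.** *Suppose that $\beta N$ is even or that $p\ge0$ on the real axis. As $M\to\infty$, the law of $(\mu_0,\dots,\mu_{2m-1})$ converges in total variation to the law with density*
$$
P(\mu)=C'\,\Theta(\mathbb G)\,(\det\mathbb G)^{\beta N/2-2\nu}\,e^{-\frac\beta2\operatorname{tr}(u^\dagger u+w^\dagger w)}\,\Phi(J,u), \tag{8}
$$
$$
\Phi(J,u)=\int_{\mathcal M}d\sigma\;e^{i\operatorname{tr}\hat z\sigma}\,
\det\big(\hat z\otimes1-1\otimes J-i\,\sigma\otimes uu^\dagger\big). \tag{9}
$$
*The constant $C'$ depends only on $\beta,N,m$.*

In particular, there is no parity restriction in the presence of absorption.

## 3. Background and motivations

### 3.1 Heuristic analysis

The following picture explains the form of (8); it is not used in the proofs. The states $(z_j-H)^{-1}W$ span a small system with $mN$ levels, Hamiltonian $J$ and Gram matrix $\mathbb G$. This system is coupled to the leads by $w$ and to the remainder of the cavity by $u$. The exponential in (8) is the Gaussian cost of these two couplings.

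Passing from $W$ to the scattering states produces the Jacobian $\prod_j|\det(z_j-H)|^{\beta N}$. Averaging it over the remainder of the cavity gives a fermionic sigma model with $\beta N$ replicas per energy, which is (9).

### 3.2 Known exact results

For $m=1$ the integrand over $\mathcal M$ in (5) is constant and equals $\det(1+\Xi_1^2)^{\beta N/2}$. Hence
$$
P\propto\Theta(\mathcal Q)\,(\det\mathcal Q)^{-\beta N/2-2\nu}\,(\det\mathcal U\mathcal U^\dagger)^{\beta N/2}\,
e^{-\frac\beta2\operatorname{tr}\mathcal Q^{-1}\mathcal U\mathcal U^\dagger}. \tag{10}
$$
For $\kappa=1$ this is the Laguerre law of [6]. For equal couplings, $\mathcal U\mathcal U^\dagger=(1-\bar{\mathcal S}\mathcal S)(1-\bar{\mathcal S}\mathcal S^\dagger)/(1-\bar{\mathcal S}^2)$ with $\bar{\mathcal S}=(1-\kappa)/(1+\kappa)$, and (10) is the joint law of [8]. Exact moments at one energy have recently been computed in [12].

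At two energies, the covariances of the entries of $\mathcal S$ [1] and of the Wigner time delay [9,10] are known, as are some special higher correlators [13]. The stub model [14] describes the energy dependence when $N$ is large. Correlations between the spectra of a closed system before and after a finite-rank perturbation were found in [15].

With absorption, the law of $\mathcal S$ at one energy was obtained for one channel in [16,17]. The reflection eigenvalues for $N$ ideal channels were treated in [18], by a formula containing a Jacobi-type integral similar to (20) below. For the complex time delay of an absorbing cavity, the mean and the tails were analysed in [19].

Our method has three known ingredients. The reduction of a distribution to an average of determinants was used for level curvatures [20] and for resonance statistics [21]. Lemma 1 is a block version of the tridiagonalisation in [22]. Lemma 2 is a form of the duality for characteristic polynomials [23,24]. The new step is to tridiagonalise starting from $p(H)^{-1}W$, which turns the data at all $m$ energies into the first $2m$ moments of one matrix measure.

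## 4. Exact representation for a cavity of finite size

### 4.1 Splitting the cavity

Assume $M\ge(m+1)N$ and put $M'=M-mN$. Let $V=p(H)^{-1}W$, so that $\mu_l=V^\dagger H^lV$.

The contour formula (6) follows by summing residues, since its integrand is $O(z^{-2})$ at infinity. Conversely,
$$
K(z)=-V^\dagger\,\frac{p(z)^2-p(H)^2}{z-H}\,V+p(z)^2\,V^\dagger(z-H)^{-1}V .
$$
The first term is a polynomial in $z$ whose coefficients are linear in $\mu_0,\dots,\mu_{2m-1}$. The second vanishes to order $2n$ at a node of multiplicity $n$. This proves the claim made after (6).

The $M\times mN$ matrix $\mathcal V=(V,HV,\dots,H^{m-1}V)$ almost surely has full rank, and
$$\mathcal V^\dagger\mathcal V=\mathbb G,\qquad \mathcal V^\dagger H\mathcal V=\mathbb G_1,\qquad \mathcal V^\dagger W=\mathbf k .$$
Complete the columns of $\mathcal V\mathbb G^{-1/2}$ to an orthonormal basis. Since $p$ is monic, $H^mV$ and $W=p(H)V$ have the same component $W'$ orthogonal to $\mathcal V$. In this basis,
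$$
H=\begin{pmatrix}J&uW'^\dagger\\W'u^\dagger&H'\end{pmatrix},\qquad W=\begin{pmatrix}w\\W'\end{pmatrix}. \tag{11}
$$

**Lemma 1.** *For integrands invariant under changes of orthonormal basis,*
$$
\mathrm DH\,\mathrm DV=\mathrm{const}\cdot\Theta(\mathbb G)\,(\det\mathbb G)^{\beta N/2-2\nu}\prod_{l=0}^{2m-1}\mathrm D\mu_l\;\mathrm DW'\,\mathrm DH', \tag{12}
$$
*with a constant depending only on $\beta,M,N,m$.*

*Proof.* We use three standard Jacobians [25].

- For an $n\times N$ matrix $V$ with $n\ge N$, the measure $\mathrm DV$ induces $\mathrm{const}\cdot(\det b)^{\beta n/2-\nu}\mathrm Db$ on $b=V^\dagger V$.
- The map $a\mapsto R^\dagger aR$ on $N\times N$ Hermitian matrices has Jacobian $(\det R^\dagger R)^\nu$.
- The map $L\mapsto LR$ on $n\times N$ matrices has Jacobian $(\det R^\dagger R)^{\beta n/2}$.

Rotate $V$ so that its first block is $b_0^{1/2}$ and its other blocks vanish. This leaves $\mathrm DH$ unchanged. Call $a_0$ the first diagonal block of $H$, and repeat the operation with the column below $a_0$ in the role of $V$.

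After $m$ steps, the upper left part of $H$ is block tridiagonal, with diagonal $a_0,\dots,a_{m-1}$ and off-diagonal $b_1^{1/2},\dots,b_{m-1}^{1/2}$. Its last block is coupled to $H'$ by an $M'\times N$ matrix $L$. The measure has become
$$
\mathrm{const}\cdot\prod_{l=0}^{m-1}(\det b_l)^{\beta(M-lN)/2-\nu}\,\mathrm Db_l\,\mathrm Da_l\;\;\mathrm DL\,\mathrm DH'.
$$

Put $R_l=b_l^{1/2}\cdots b_0^{1/2}$, $R_{-1}=1$, and $d_l=\det R_l^\dagger R_l=\prod_{i\le l}\det b_i$. For $l<m$, the last non-zero block of $H^lV$ is $R_l$. Therefore $\det\mathbb G=\prod_ld_l$, $W'=LR_{m-1}$, and
$$
\mu_{2l}=R_{l-1}^\dagger b_lR_{l-1}+\cdots,\qquad \mu_{2l+1}=R_l^\dagger a_lR_l+\cdots .
$$
The omitted terms involve only earlier variables in the order $b_0,a_0,b_1,a_1,\dots$

This change of variables is triangular. It maps onto $\{\mathbb G>0\}$, because the matrices $R_l^\dagger R_l$ are the successive Schur complements of $\mathbb G$. Its Jacobian is $\prod_l(d_{l-1}d_l)^\nu$, and $\mathrm DW'=d_{m-1}^{\beta M'/2}\mathrm DL$. It remains to note that
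$$
d_{m-1}^{-\beta M'/2}\prod_l(\det b_l)^{\beta(M-lN)/2}=\prod_ld_l^{\beta N/2},\qquad
(\det b_l)^{-\nu}(d_{l-1}d_l)^{-\nu}=d_l^{-2\nu}.\qquad\square
$$

### 4.2 The density at finite $M$

At fixed $H$ we have $\mathrm DW=|\det p(H)|^{\beta N}\mathrm DV$. Under the hypothesis of Theorem 2, $r$ is even and
$$|\det p(H)|^{\beta N}=\prod_j\det(z_j-H)^{\beta N}.$$
By (11), the exponent in (2) equals
$$
-\frac\beta{4M}\big(\operatorname{tr}J^2+\operatorname{tr}H'^2\big)-\frac\beta2\operatorname{tr}w^\dagger w-\frac\beta2\operatorname{tr}W'\Big(1+\frac{u^\dagger u}M\Big)W'^\dagger .
$$
Substitute $W'=G\rho$ with $\rho=(1+u^\dagger u/M)^{-1/2}$. Lemma 1 gives the exact density of $\mu$:
$$
P_M(\mu)=\mathrm{const}\cdot\Theta(\mathbb G)(\det\mathbb G)^{\beta N/2-2\nu}\,
e^{-\frac\beta{4M}\operatorname{tr}J^2-\frac\beta2\operatorname{tr}w^\dagger w}\,(\det\rho)^{\beta M'}\,\Phi_M(J,u\rho), \tag{13}
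$$
$$
\Phi_M(J,u)=\Bigg\langle\prod_{j=1}^m\det\begin{pmatrix}z_j-J&-uG^\dagger\\-Gu^\dagger&z_j-H'\end{pmatrix}^{\beta N}\Bigg\rangle. \tag{14}
$$
The average is over independent matrices $H'$ and $G$, of sizes $M'\times M'$ and $M'\times N$, with the Gaussian weights of $H$ and $W$ in (2). The constant in (13) does not depend on $p$.

## 5. The universal limit: proof of Theorem 2

### 5.1 Convergence up to normalisation

The next two lemmas are proved in the appendices.

**Lemma 2.** *Let $\mathbb H$ be Hermitian of class $\beta$, of any size, with weight $e^{-\beta\operatorname{tr}\mathbb H^2/4M}$. Let $\Sigma$ be $r\times r$ Hermitian of class $4/\beta$, with weight $e^{-\operatorname{tr}\Sigma^2/2M}$. Let $\Pi$ be a rectangular matrix of class $\beta$, and let $Z_1,\dots,Z_r$ be complex combinations of Hermitian matrices of that class. Then*
$$
\Big\langle\prod_{\alpha=1}^r\det(Z_\alpha-\Pi\mathbb H\Pi^\dagger)\Big\rangle
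=\Big\langle\det\big(\operatorname{diag}(Z_1,\dots,Z_r)-i\,\Sigma\otimes\Pi\Pi^\dagger\big)\Big\rangle. \tag{15}
$$

**Lemma 3.** *There are numbers $\lambda_M>0$, depending only on $\beta,M,N,m$, such that $\Phi_M/\lambda_M\to\Phi$ locally uniformly in $(J,u)$.*

On compact subsets of $\Omega=\{\mu:\mathbb G>0\}$ we have, uniformly,
$$\rho\to1,\qquad (\det\rho)^{\beta M'}\to e^{-\frac\beta2\operatorname{tr}u^\dagger u},\qquad \operatorname{tr}J^2/M\to0 .$$
Hence $P_M=C_Mf_M$, where $C_M>0$ does not depend on $p$, and $f_M\to f$ locally uniformly on $\Omega$. Here $f$ is the right-hand side of (8) without the constant. It remains to show that no probability escapes from $\Omega$.

### 5.2 Tightness

We use two known facts about the eigenvalues $x_n$ of $H$.

- **(F1)** They converge locally in distribution to the sine process of index $\beta$ [25,26]. This process is simple, has infinitely many positive points, and almost surely avoids any prescribed point.
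- **(F2)** $\sup_M\langle|\operatorname{tr}(i-H)^{-1}|^2\rangle<\infty$. This is the optimal local law [27, Theorem 1.1] for $H/M$, with $q=2$, at the point $i/M$.

In the eigenbasis of $H$,
$$\mu_l=\sum_nf_l(x_n)\,w_nw_n^\dagger,\qquad f_l(x)=x^l/p(x)^2 .$$
The $w_n$ are independent standard Gaussian $N$-vectors, independent of the eigenvalues.

By (F1), with probability as close to one as we wish, all eigenvalues stay a fixed distance away from the real nodes. On this event,
$$
\Big|f_l(x_n)-\delta_{l,2m-1}\frac{x_n}{1+x_n^2}\Big|+f_l(x_n)^2\le\frac{\mathrm{const}}{1+x_n^2}.
$$
Conditionally on the eigenvalues, the mean and variance of $\mu_l$ are thus at most $\mathrm{const}\cdot|\operatorname{tr}(i-H)^{-1}|$. By (F2), the $\mu_l$ are tight.

Next,
$$\mathbb G=\sum_np(x_n)^{-2}\xi_n\xi_n^\dagger,\qquad \xi_n=(1,x_n,\dots,x_n^{m-1})^T\otimes w_n .$$
Keep only the terms from the first $mN$ positive eigenvalues. By (F1), this lower bound for $\mathbb G$ converges in distribution to a sum of the same form with distinct $x_n$. Its determinant is a polynomial in the $w_n$. It is non-zero when each coordinate vector is used for exactly $m$ of the $w_n$, since it then factorises into Vandermonde determinants. The limiting sum is therefore almost surely positive definite. Thus the laws $P_M$ are tight in $\Omega$.

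### 5.3 Normalisation

Take first $p=x^m$, which is admissible since $r$ is even. Then $\Phi=|\det(J+iuu^\dagger)|^r$, which is not identically zero. Since $C_M\int f_M\le1$ over every compact subset of $\Omega$, the sequence $C_M$ is bounded.

Now let $p$ be any admissible polynomial, and let $C'$ be a limit point of $C_M$. Tightness and locally uniform convergence give $C'\int_\Omega f=1$. So $C_M$ converges, to a limit independent of $p$, and $P_M$ converges pointwise to the probability density $C'f$. Scheffé's lemma gives convergence in total variation. $\square$

## 6. Joint distribution of $\mathcal S$ and $\mathcal Q$: proof of Theorem 1

### 6.1 Reduction of the determinant

Define
$$\Xi(z)=\big[u^\dagger(z-J)^{-1}u\big]^{-1}.$$
In the basis of Lemma 1, $u$ has a single non-zero block, the last one, and that block is invertible. So $\Xi(z_j)$ exists and is invertible unless $z_j$ is an eigenvalue of $J$, or of $J$ with its last block row and column removed. This excludes a null set of $\mu$. For real $z_j$, the matrix $\Xi(z_j)$ is Hermitian.

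The identity $\det(1+AB)=\det(1+BA)$ gives
$$
\det\big(\hat z\otimes1-1\otimes J-i\sigma\otimes uu^\dagger\big)
=\prod_j\Big[\frac{\det(z_j-J)}{\det\Xi(z_j)}\Big]^{\beta N}\det\big(\hat\Xi-i\sigma\otimes1_N\big), \tag{16}
$$
where $\hat\Xi$ is built from the $\Xi(z_j)$. For quaternion determinants this argument proves equality of the squares. That suffices, because both sides are polynomials in $\sigma$ with the same non-zero value at $\sigma=0$.

### 6.2 The basis of scattering states

Let the nodes be real and distinct. Put $\ell_j(x)=p(x)/(x-z_j)$ and
$$\Psi_j=(z_j-H)^{-1}W=-\ell_j(H)V .$$
Write $K_j=K(z_j)$ and $D_j=-K'(z_j)$. The Gram matrix $\mathbb Q^0=[\Psi_j^\dagger\Psi_l]$ has blocks
$$\mathbb Q^0_{jj}=D_j,\qquad \mathbb Q^0_{jl}=\frac{K_l-K_j}{z_j-z_l}.$$

The coefficient matrix of the $\ell_j$ has determinant $\pm\Delta(z)$. Moreover $K_j=-V^\dagger(p\ell_j)(H)V$ and $D_j=V^\dagger\ell_j(H)^2V$. The coefficient matrix of the $2m$ polynomials $p\ell_j,\ell_j^2$ has determinant $\pm\Delta(z)^4$. Indeed, their values and derivatives at the nodes form a matrix of determinant $\pm\prod_j\ell_j(z_j)^4=\pm\Delta^8$, while the confluent Vandermonde determinant is $\Delta^4$. Hermitian $N\times N$ matrices have real dimension $N\nu$, so
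$$
\det\mathbb G=|\Delta|^{-2N}\det\mathbb Q^0,\qquad \prod_l\mathrm D\mu_l=|\Delta|^{-4N\nu}\prod_j\mathrm DK_j\,\mathrm DD_j. \tag{17}
$$

Let $\mathcal U^0$ have block rows $(1_N,K_j)$, and let $\mathbf 1$ be its first block column. Put $(X^0,Y^0)=(\mathbb Q^0)^{-1}\mathcal U^0$. Since the $\ell_j$ are monic and $\Psi_j^\dagger W=K_j$,
$$\operatorname{tr}(u^\dagger u+w^\dagger w)=\operatorname{tr}\,\mathcal U^{0\dagger}(\mathbb Q^0)^{-1}\mathcal U^0 .$$
In the basis $\Psi_1,\dots,\Psi_m$, the maps $u$ and $u^\dagger$ are represented by $-X^0$ and $-\mathbf 1^\dagger$. The relation $H\Psi_j=z_j\Psi_j-W$ shows that $J$ is represented by $\mathsf z-Y^0\mathbf 1^\dagger$, where $\mathsf z=\operatorname{diag}(z_j1_N)$.

The $j$th block row of the equation $(z_j-\mathsf z+Y^0\mathbf 1^\dagger)\xi=X^0$ reads $Y_j^0\,\mathbf 1^\dagger\xi=X_j^0$, and $\mathbf 1^\dagger\xi=\Xi(z_j)^{-1}$. Also, subtracting the $j$th block column of $z_j-\mathsf z+Y^0\mathbf 1^\dagger$ from the others evaluates its determinant. We obtain
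$$
\Xi(z_j)=(X_j^0)^{-1}Y_j^0,\qquad |\det(z_j-J)|=|\det Y_j^0|\prod_{l\ne j}|z_j-z_l|^N. \tag{18}
$$
Since $\beta N$ is even, the product in (16) equals $|\Delta|^{2\beta N^2}\prod_j|\det X_j^0|^{\beta N}$.

Insert (16)–(18) into (8). The total power of $|\Delta|$ is
$$2\beta N^2-2N(\beta N/2-2\nu)-4N\nu=\beta N^2 .$$
So the density of $(K_j,D_j)_{j\le m}$ is given by (5), with $\mathbb Q^0,\mathcal U^0$ in place of $\mathbb Q,\mathcal U$.

### 6.3 Non-ideal contacts

Put $B_j=c_j\kappa^{1/2}$ and $B=\operatorname{diag}(B_j)$. Then $\mathbb Q=B\mathbb Q^0B^\dagger$ and $\mathcal U=B\mathcal U^0$. It follows that $(X_j^0,Y_j^0)=B_j^\dagger(X_j,Y_j)$, so the exponential and the matrices $\Xi_j$ are unchanged.

We have $\mathrm D\mathcal S\propto\det(1+\mathcal K^2)^{-\nu}\mathrm D\mathcal K$ [5] and $\mathcal Q_j=B_jD_jB_j^\dagger$. Hence
$$
\mathrm DK_j\,\mathrm DD_j\propto|\det B_j|^{-4\nu}\,\mathrm D\mathcal S_j\,\mathrm D\mathcal Q_j, \tag{19}
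$$
with a constant independent of $\kappa$. The total power of $|\det B_j|$ is
$$-4\nu-2(\beta N/2-2\nu)+\beta N=0 .$$
This proves Theorem 1. $\square$

## 7. Special cases

### 7.1 Two energies

**Corollary 1.** *Let $m=2$ and $\omega=z_1-z_2$. Up to a constant depending only on $\beta$ and $N$, the integral over $\mathcal M$ in (5) equals*
$$
\int_{[-1,1]^{\beta N}}|\Delta(t)|^{4/\beta}\prod_{a=1}^{\beta N}(1-t_a^2)^{2/\beta-1}\,e^{i\omega t_a}\,g(t_a)\,dt_a, \tag{20}
$$
*where*
$$
g(t)=\det\begin{pmatrix}\Xi_1-it&-i\sqrt{1-t^2}\\-i\sqrt{1-t^2}&\Xi_2+it\end{pmatrix}.
$$
*Through (16), the same reduction applies to (9) when $z_2=\bar z_1$, for all $\beta$ and $N$.*

*Proof.* The integrand is invariant under separate rotations of the two groups of $\beta N$ replicas. By the cosine–sine decomposition, such rotations bring $\sigma$ to a direct sum of blocks
$$\begin{pmatrix}t_a&\sqrt{1-t_a^2}\\\sqrt{1-t_a^2}&-t_a\end{pmatrix}.$$
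The numbers $(1+t_a)/2$ are the eigenvalues of a $\beta N\times\beta N$ corner of the random projection $(1+\sigma)/2$. They form the Jacobi ensemble of index $4/\beta$ with the weight shown in (20) [25]. Finally, $\operatorname{tr}\hat z\sigma=\omega\sum_at_a$, and the determinant factorises over the blocks. $\square$

For $\beta=1,2$ one has $g(t)=\det[1+\Xi_1\Xi_2+it(\Xi_1-\Xi_2)]$. The Andréief and de Bruijn formulas turn (20) into a determinant for $\beta=2$ and a Pfaffian for $\beta=1,4$.

### 7.2 One channel, with and without absorption

Take $N=1$ and $\kappa=1$. Write $\mathcal S_j=e^{-2i\alpha_j}$ and $\tau_j=\mathcal Q_j$, and put
$$
\theta=\alpha_2-\alpha_1,\qquad q=\frac{\sin\theta}\omega,\qquad \delta=\tau_1\tau_2-q^2,\qquad A=\frac{\tau_1+\tau_2-2q\cos\theta}\delta .
$$
Then $\mathbb Q_{12}=q$ and $\det\mathbb Q=\delta$, and the rows of $\mathcal U$ are $(\cos\alpha_j,\sin\alpha_j)$. Inverting the $2\times2$ matrix $\mathbb Q$ gives
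$$
\operatorname{tr}\,\mathcal U^\dagger\mathbb Q^{-1}\mathcal U=A,\qquad
X_1X_2\,g(t)=\frac{\cos\theta-qA-it\sin\theta}\delta. \tag{21}
$$

For $\beta=2$, the joint density of the two phases and the two time delays is therefore elementary:
$$
P\propto\Theta(\mathbb Q)\,\omega^2\,\delta^{-3}e^{-A}\,\big[\phi'(\omega)^2-\phi(\omega)\phi''(\omega)\big],\qquad
\phi(x)=\big(\cos\theta-qA-\sin\theta\,\partial_x\big)\frac{\sin x}x. \tag{22}
$$
As a check, set $\theta=0$, multiply by $\tau_1\tau_2$ and integrate over both time delays. By the Kac–Rice formula, this should give the two-level correlation function of the closed cavity. The result is indeed $1-\sin^2\omega/\omega^2$. As $\omega\to\infty$, (22) tends to a product of two densities of the form (10).

Now let the cavity absorb at a rate $\gamma>0$, which means evaluating $\mathcal S$ at $\varepsilon=i\gamma/2$. The time delay $\tau=-i\,\partial_\varepsilon\ln\mathcal S$ is then complex.

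**Corollary 2.** *Let $N=1$, $\kappa=1$ and $\beta\in\{1,2,4\}$. Put*
$$
\vartheta=-\ln|\mathcal S|,\qquad q=\frac{2\sinh\vartheta}\gamma,\qquad A=\frac{2(q\cosh\vartheta-\operatorname{Re}\tau)}{q^2-|\tau|^2}.
$$
*In the limit $M\to\infty$, the phase of $\mathcal S$ is uniform and independent of $(\vartheta,\tau)$. On the region $|\tau|<q$, the pair $(\vartheta,\tau)$ has a density with respect to $d\vartheta\,d^2\tau$ proportional to*
$$
\frac{e^{-\beta A/2}}{(q^2-|\tau|^2)^{2+\beta/2}}\int_{[-1,1]^\beta}|\Delta(t)|^{4/\beta}\prod_{a=1}^\beta(1-t_a^2)^{2/\beta-1}e^{-\gamma t_a/2}\,\big(qA-\cosh\vartheta-t_a\sinh\vartheta\big)\,dt_a. \tag{23}
$$

*Proof.* Apply Theorem 2 with $z_{1,2}=\pm i\gamma/4$, for which $p>0$. The algebra of Section 6 remains valid if $\Psi_j^\dagger$ is read as $W^\dagger(z_j-H)^{-1}$. Now $K_2=\bar K_1$ and $D_2=\bar D_1$, and the measure $\prod_l\mathrm D\mu_l$ is proportional to $d^2K_1\,d^2D_1$.

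The powers of $|\cos\alpha_1|$ cancel as in Section 6.3, leaving $d^2\alpha_1\,d^2\tau$. The condition $\mathbb G>0$ becomes $|\tau|<q$. It remains to put $\omega=i\gamma/2$, $\theta=i\vartheta$ and $\tau_1=\bar\tau_2=\tau$ in (20) and (21). The result does not depend on $\operatorname{Re}\alpha_1$. $\square$

For $\beta=1$, which describes a lossy microwave cavity with one antenna, (23) contains a single elementary integral.

### 7.3 Higher energy derivatives

Expand $K(z)=-\sum_{n\ge0}k_nz^n$. In this subsection, let $\mathbb Q=[k_{j+l-1}]_{j,l=1}^m$. Let $\mathcal U$ have block rows $(\delta_{j1}1_N,\,k_{j-1})$, and let $v_m=(X_m,Y_m)$ be the last block row of $\mathbb Q^{-1}\mathcal U$.

**Corollary 3.** *If $\beta Nm$ is even, the limiting density of $(k_0,\dots,k_{2m-1})$ is*
$$
C'\,\Theta(\mathbb Q)\,(\det\mathbb Q)^{\beta N/2-2\nu}\,\big(\det v_mv_m^\dagger\big)^{\beta Nm/2}\,
e^{-\frac\beta2\operatorname{tr}\mathcal U^\dagger\mathbb Q^{-1}\mathcal U}. \tag{24}
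$$

Since $m$ can always be taken even, this covers derivatives of every order for all $\beta$ and $N$.

*Proof.* Take $p=x^m$, so that $k_n=\mu_{2m-1-n}$. Use the basis $\Psi_j=H^{-j}W$, which reverses the order of the blocks of $\mathcal V$. It turns $\mathbb G$ into $\mathbb Q$ and $(\mathbf e,\mathbf k)$ into $\mathcal U$.

We have $H\Psi_1=W$ and $H\Psi_j=\Psi_{j-1}$ for $j\ge2$. So the last block row of $J$ in this basis is $(Y_m,0,\dots,0)$. As in (18), $|\det J|=|\det Y_m|$ and $\Xi(0)=-X_m^{-1}Y_m$. The integrand of (9) is constant, and (16) gives
$$\Phi=|\det X_m|^r\det\big(1+\Xi(0)^2\big)^{r/2}=\big(\det v_mv_m^\dagger\big)^{r/2}.\qquad\square$$

The first new case is the second derivative.

**Corollary 4.** *Let $\kappa=1$, with $\beta$ and $N$ arbitrary. Define a Hermitian matrix $\Lambda$ by*
$$
\mathcal S(0)^{-1/2}\mathcal S(\varepsilon)\,\mathcal S(0)^{-1/2}=\exp\Big(i\varepsilon\mathcal Q+\frac{i\varepsilon^2}2\mathcal Q\Lambda\mathcal Q+O(\varepsilon^3)\Big).
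$$
*In the limit $M\to\infty$, the matrices $\mathcal S(0)$, $\mathcal Q$ and $\Lambda$ are independent, and*
$$
P(\Lambda)\propto\det(1+\Lambda^2)^{-\nu-\beta N/2}. \tag{25}
$$

*Proof.* Put $c=(1+k_0^2)^{-1/2}$ and $s=-k_0c$. The left-hand side of the definition equals $(1-i\tilde K)(1+i\tilde K)^{-1}$, with $\tilde K=(cK-s)(sK+c)^{-1}$. Expanding $\tilde K$ to second order in $z$ gives
$$\mathcal Q=ck_1c,\qquad \Lambda=c^{-1}k_1^{-1}k_2k_1^{-1}c^{-1}-k_0 .$$

Use (24) with $m=2$, and set
$$h=k_3-k_2k_1^{-1}k_2,\qquad v=\big(-k_2k_1^{-1},\;k_1-k_2k_1^{-1}k_0\big).$$
Block inversion gives $\det\mathbb Q=\det k_1\det h$ and $v_2=h^{-1}v$. It also gives
$$
\operatorname{tr}\,\mathcal U^\dagger\mathbb Q^{-1}\mathcal U=\operatorname{tr}\mathcal Q^{-1}+\operatorname{tr}h^{-1}vv^\dagger,\qquad
vv^\dagger=k_1c\,(1+\Lambda^2)\,ck_1 .
$$
After rescaling $h$ by $(vv^\dagger)^{1/2}$ on both sides, integration over $h>0$ leaves $\det(vv^\dagger)^{-\nu-\beta N/2}$. Finally, $\mathrm Dk_2=|\det k_1c|^{2\nu}\mathrm D\Lambda$. With (19), the density becomes the product of (10) at $\kappa=1$ and (25). $\square$

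For one channel $\Lambda=-\partial_\varepsilon(1/\tau)$. Thus the slope of the inverse time delay is independent of the time delay itself, and has density proportional to $(1+\Lambda^2)^{-1-\beta/2}$. This is the same law as that of level curvatures [20].

## 8. Conclusion

We have determined all finite-dimensional distributions of the scattering matrix of a chaotic cavity, jointly with its time-delay matrix, for arbitrary contacts in the three Dyson classes. The Poisson kernel and the laws of [6–8] in these classes are the case of one energy. Absorption and higher derivatives correspond to other positions of the nodes in the single formula (8).

Three points remain open. For $\beta=1$, odd $N$ and real energies, we obtain the density as a marginal and not in the closed form (5). The dimension of our integrals grows with $N$, so reducing a given correlation function to a few variables, as was done for the two-point function in [1], is a separate problem. Finally, we have not treated the dependence on an external parameter, or the chiral and Bogoliubov–de Gennes classes.

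## Appendix A. Proof of Lemma 2

Both sides of (15) are averages of
$$
\det\big(\operatorname{diag}(Z_\alpha)-1\otimes\Pi\mathbb H\Pi^\dagger-i\,\Sigma\otimes\Pi\Pi^\dagger\big),
$$
with $\Sigma=0$ on the left and $\mathbb H=0$ on the right.

Write this determinant as a Gaussian integral over a matrix $\psi$ of anticommuting variables. The rows of $\psi$ carry the index of $Z_\alpha$ and its columns carry the replica index. For $\beta=2$, let $\bar\psi$ be an independent matrix of the transposed shape. For $\beta=1,4$, write the quaternion index in complex form, and let $\bar\psi$ be the transpose of $\psi$ multiplied by the symplectic unit on that index. The integral is then the required Pfaffian.

Put $\varphi=\Pi^\dagger\psi$ and $\bar\varphi=\bar\psi\Pi$. The random matrices enter the exponent only through real multiples of $\operatorname{tr}\mathbb H\varphi\bar\varphi$ and $i\operatorname{tr}\Sigma\bar\varphi\varphi$. (A transposition of $\Sigma$ is immaterial, as it preserves its law.) For $\beta=1,4$, anticommutation shows that $\varphi\bar\varphi$ has the symmetry of $\mathbb H$, and $\bar\varphi\varphi$ that of $\Sigma$. One is symmetric and the other self-dual.

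In terms of ordinary traces, the two Gaussian averages therefore produce
$$
\exp\big(bM\operatorname{tr}(\varphi\bar\varphi)^2\big)\qquad\text{and}\qquad\exp\big(-b'M\operatorname{tr}(\bar\varphi\varphi)^2\big),
$$
where $b,b'>0$ depend only on $\beta$. Anticommutation also gives $\operatorname{tr}(\varphi\bar\varphi)^2=-\operatorname{tr}(\bar\varphi\varphi)^2$. So (15) holds after $\Sigma$ is rescaled by a positive factor depending only on $\beta$.

To find this factor, take $r=1$, $Z_1=0$, $\Pi=1$, and $\mathbb H$ of size two. Then $\langle\det\mathbb H\rangle=-M=\langle(-i\Sigma)^2\rangle$, so the factor is one. $\square$

## Appendix B. Proof of Lemma 3

Let $H_0,H_0'$ be independent $N\times N$ Hermitian matrices with weight $e^{-\beta\operatorname{tr}H_0^2/4M}$. Put
$$
\mathbb H=\begin{pmatrix}H_0&\sqrt M\,G^\dagger\\\sqrt M\,G&H'\end{pmatrix},\qquad
\Pi=\begin{pmatrix}u/\sqrt M&0\\0&1_{M'}\end{pmatrix}.
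$$
Then $\mathbb H$ has the weight required in Lemma 2. The matrix $\Pi\mathbb H\Pi^\dagger$ reproduces the random blocks of (14), together with an extra corner $uH_0u^\dagger/M$.

The corner is removed by adding $i\,uH_0'u^\dagger/M$, because $\langle F(H_0+iH_0')\rangle=F(0)$ for every polynomial $F$. Lemma 2 with $\Sigma=M\sigma$ now gives
$$
\Phi_M=\mathrm{const}\int\mathrm D\sigma\;e^{-\frac M2\operatorname{tr}\sigma^2}\,\big[(-i)^r\det(\sigma+i\hat z/M)\big]^{M'}F_M(\sigma),
$$
$$
F_M(\sigma)=\Big\langle\det\big(\hat z\otimes1-1\otimes(J+iuH_0'u^\dagger/M)-i\sigma\otimes uu^\dagger\big)\Big\rangle_{H_0'} .
$$
The constant is positive, and $\sigma$ runs over all Hermitian matrices of the dual class. The entries of $H_0'/M$ have variance $O(1/M)$. So $F_M$ is a polynomial of bounded degree, which converges to the determinant in (9) locally uniformly in $(J,u)$.

We apply Laplace's method. Let $y_1,\dots,y_r$ be the eigenvalues of $\sigma$. They carry the Jacobian $|\Delta(y)|^{4/\beta}$, and the eigenvectors are uniformly distributed. We have
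$$|\det(\sigma+i\hat z/M)|\le\prod_a\big(|y_a|+\|\hat z\|/M\big),$$
and $|y|e^{-y^2/2}$ has non-degenerate maxima exactly at $y=\pm1$. Hence the region where some $y_a$ lies outside a fixed small neighbourhood of $\pm1$ is exponentially negligible.

In the remaining region, uniformly,
$$
\det(\sigma+i\hat z/M)^{M'}=(\det\sigma)^{M'}\big(e^{i\operatorname{tr}\hat z\sigma^{-1}}+o(1)\big).
$$
Consider the positive measure $|\det\sigma|^{M'}e^{-M\operatorname{tr}\sigma^2/2}\,\mathrm D\sigma$. Rescaling $y_a\mp1$ by $M^{-1/2}$ shows that the part with $n$ eigenvalues near $+1$ has mass of exact order
$$
e^{-rM/2}\,M^{-r/2}\,M^{-[n(n-1)+(r-n)(r-n-1)]/\beta}.
$$
Since $r$ is even, this is largest for $n=r/2$ only. After normalisation, the measure therefore converges to $d\sigma$ on $\mathcal M$.

On $\mathcal M$ we have $\sigma^{-1}=\sigma$ and $(-i)^r\det\sigma=1$. Take $\lambda_M$ to be the total mass of this measure times the constant above. Then $\Phi_M/\lambda_M\to\Phi$, locally uniformly in $(J,u)$. $\square$
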